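# Conditional generation of arbitrary multimode states of light from the minimum number of single photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every state of $N$ photons in $M$ modes can be generated exactly from $N+M$ single photons, using passive linear optics, one laser beam and photon counters. In previous universal schemes the number of single photons grows as a power of the dimension of the state space. For $N,M\ge7$ we prove that almost no state can be generated from fewer than $N+M$, even with unlimited laser light and feed-forward. We also find the exact minimum for typical states with a photon-number cutoff in each mode, and for typical states of dual-rail qubits. The success probability is small, but feedback in the detection stage raises it greatly without consuming more single photons.

## I. INTRODUCTION

Entangled states of several photons are the raw material of optical quantum computing [1]. Since photons barely interact, such states are usually made conditionally: light passes through an interferometer, some outputs are measured, and a chosen detection pattern heralds the state in the others. The ingredients differ greatly in cost. Laser light is classical and abundant, whereas every additional indistinguishable single photon is hard to supply.

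For one mode, $N$ single photons and laser light suffice to generate any state with at most $N$ photons [2]. Fiurášek, Massar and Cerf [3] showed that the same kinds of resources generate every multimode state with a finite Fock expansion. Their scheme spends single photons on each product term of the target, and a typical target has exponentially many terms. Other general approaches are given in Refs. [4–6], and lower bounds for small targets in Ref. [7]. Two-photon states are well understood: in $M$ modes they require $M$ single photons in general [8,9].

For arbitrary $N$, the best explicit count known to us is that of Aralov *et al.* [10]. They prepare an $N$-photon state with $Nr$ photon additions, where $r$ is the Waring rank of its polynomial. Typically $r\approx D/M$, where $D=\binom{N+M-1}{N}$ is the dimension of the state space. Their refined decomposition has $M$ parameters per added photon, so it still needs at least $D/M$ additions for a typical state. Their lower bound is only $\max(N,M)$.

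In this paper we close this exponential gap. We allow passive linear optics, coherent states and ideal photon counters, and we ask how many single photons are needed to generate a state exactly with nonzero probability. The answers are as follows.

1. Every state of $M$ modes with at most $N$ photons **in each mode**, the class treated in Ref. [3], can be generated from $MN+1$ single photons. For almost every such state the minimum is exactly $MN$.

2. Every state of $M$ modes with at most $N$ photons **in total** can be generated from $N+M$ single photons. This is the minimum for almost every such state, and for almost every state with exactly $N$ photons, whenever
$$
(N+M-2)!>N!\,(M+1)!. \tag{1}
$$
The condition holds for all $N,M\ge7$, and for all $N\ge4$, $M\ge23$.

3. Every state of $q$ **dual-rail qubits** can be generated from $2q+1$ single photons. For $q\ge9$ this is the minimum for almost every state.

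"Almost every" refers to the uniform measure on the states in question. The constructions need no feed-forward, while the lower bounds allow it. As an example, a typical state of ten photons in ten modes takes 20 single photons, against 92 380 additions in the Waring construction of Ref. [10].

The saving comes from letting detected laser photons carry the parameters of the target. Displaced photon detection is a familiar tool for engineering single-mode projections and states [11,12]. Ref. [10] also trades additions for displacements in a GHZ example. We use the root-of-unity factorization that appears in Refs. [10,13], but we apply it to the detected photons instead of the injected ones. One extra single photon then removes the unwanted term of the factorized expression.

Section II explains the method for states with at most one photon per mode. Section III gives the general scheme, proves the lower bounds and estimates the success probability. Section IV concludes.

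## II. CONDITIONAL GENERATION OF STATES WITH AT MOST ONE PHOTON PER MODE

We identify a polynomial $f(x)$ with the state obtained by replacing each variable with a creation operator and acting on the vacuum. Annihilation operators then act as derivatives. For a set $S\subseteq\{1,\dots,n\}$ we write $\bar S$ for its complement and $x_S=\prod_{i\in S}x_i$, and we use the same notation for other products.

The target of this section is an arbitrary state of $n$ modes with at most one photon in each,
$$
f=\sum_S c_S\,x_{\bar S}. \tag{2}
$$
Let $R$ be the number of nonzero terms. We first entangle the signal modes with idler modes, and then project the idlers onto a suitable state.

### A. Idler modes and control photon

We send each of $n$ single photons onto a balanced beam splitter, whose outputs are a signal mode $x_i$ and an idler mode $y_i$. One more photon, the *control photon*, is placed in an idler mode $y_0$ and never meets the signal. The state is
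$$
\Psi=2^{-n/2}\,y_0\prod_{i=1}^n(x_i+y_i). \tag{3}
$$

Let $b=(b_0,\dots,b_n)$ be the annihilation operators of the idlers, and suppose that we project these modes onto $\langle0|g(b)$, where $g$ is a polynomial. Each $b_i^2$ annihilates $\Psi$, so only the value of $g$ modulo these squares matters. We denote equality modulo squares by $\equiv$.

The control photon must be absorbed, so terms of $g$ without $b_0$ contribute nothing. A term $b_0b_S$ leaves the signal in $2^{-n/2}x_{\bar S}$. Hence the choice
$$
g\equiv1+\kappa\,b_0\sum_S c_S\,b_S,\qquad \kappa\neq0, \tag{4}
$$
produces exactly $2^{-n/2}\kappa f$. The constant term of Eq. (4) has no effect on the output, but it will allow us to factorize $g$.

### B. Projection with a laser beam

We next show that any product
$$
g(b)=\prod_{j=1}^t(1+u_j\cdot b),\qquad u_j\in\mathbb C^{n+1}, \tag{5}
$$
can be realized without further single photons. This is a multimode version of the projection synthesis of Ref. [11].

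Let $U$ be the $t\times(n+1)$ matrix with rows $\epsilon u_j$, where $\epsilon>0$ is small enough that $U^\dagger U\le\frac12$. Put $B=(1-U^\dagger U)^{1/2}$, let $\mathbf 1$ be the vector of $t$ ones, and define
$$
V=\begin{pmatrix}U\\B\end{pmatrix},\qquad
\beta=\epsilon\begin{pmatrix}\mathbf 1\\-B^{-1}U^\dagger\mathbf 1\end{pmatrix}. \tag{6}
$$
Then $V^\dagger V=1$ and $V^\dagger\beta=0$. The columns of $V$ and the vector $\beta/\|\beta\|$ can therefore be completed to a unitary matrix, which describes a passive interferometer [14].

We feed the idlers into the first $n+1$ inputs, a coherent state of amplitude $\|\beta\|$ into the next input, and vacuum into the rest. We accept the event in which each of the first $t$ outputs contains one photon and all other outputs are empty.

On these inputs, the annihilation operator of output $j\le t$ acts as $\epsilon(1+u_j\cdot b)$. The overlap of the coherent state with the vacuum is $e^{-\|\beta\|^2/2}$. The accepted event thus applies
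$$
\epsilon^t e^{-\|\beta\|^2/2}\,\langle0|g(b) \tag{7}
$$
to the idlers, as required.

### C. Factorization

It remains to write Eq. (4) in the form (5). Fix $\mu>0$. For each $S$ with $c_S\ne0$, let $k=|S|$ and define
$$
L_S=\lambda_S b_0+\mu\sum_{i\in S}b_i,\qquad
\lambda_S=-\frac{\kappa\,c_S}{(k+1)!\,\mu^k}. \tag{8}
$$
This form involves $k+1$ operators. The only square-free monomial in $L_S^{k+1}$ is therefore $b_0b_S$, with coefficient $(k+1)!\,\lambda_S\mu^k$. With $\omega=e^{2\pi i/(k+1)}$ we obtain
$$
\prod_{j=0}^{k}\left(1-\omega^jL_S\right)=1-L_S^{k+1}\equiv1+\kappa\,c_S\,b_0b_S. \tag{9}
$$
Now multiply these expressions over all $S$. Every cross term contains $b_0^2$ and drops out, so the product is exactly Eq. (4). The number of factors, which is also the number of detected photons, satisfies
$$
t\le(n+1)R. \tag{10}
$$
We have thus generated the state (2) from $n+1$ single photons.

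The control photon can be omitted when $c_\emptyset\neq0$. In that case we need $g\equiv\sum_Sc_Sb_S$. Modulo squares, the power series of $\ln(g/c_\emptyset)$ terminates and has the form $\sum_{S\ne\emptyset}d_Sb_S$. Hence
$$
g\equiv c_\emptyset\prod_{S\neq\emptyset}(1+d_Sb_S). \tag{11}
$$
Each factor equals $1-L^{|S|}$ modulo squares, for a suitable multiple $L$ of $\sum_{i\in S}b_i$. It therefore splits as in Eq. (9), and $n$ single photons suffice.

## III. GENERAL SCHEME

We now remove the restriction to one photon per mode. We then show that the resulting photon numbers are minimal, and finally turn to the success probability.

### A. Universal scheme

Let $\ell_1,\dots,\ell_n$ be homogeneous linear forms in the variables $x_1,\dots,x_M$. After a common rescaling, their coefficient matrix is a block of a unitary matrix. We send the $n$ signal arms of Sec. II A through the corresponding interferometer, keep $M$ outputs, and require the others to be empty. This replaces $x_i$ by $\ell_i(x)$ in Eq. (3) and changes nothing else. We can therefore generate every state of the form
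$$
f=\sum_Sc_S\,\ell_{\bar S} \tag{12}
$$
from $n+1$ single photons, and from $n$ if $c_\emptyset\ne0$. Let $\sigma(f)$ be the least $n$ for which such a representation exists.

*Cutoff in each mode.* Take $n=MN$ forms, namely $N$ copies of $x_m/\sqrt N$ for each $m$. Every monomial with at most $N$ photons per mode is proportional to some $\ell_{\bar S}$. So $MN+1$ single photons always suffice. If the amplitude of $|N,\dots,N\rangle$ is nonzero, then $c_\emptyset\neq0$ and $MN$ suffice. A state of $q$ dual-rail qubits is the case $M=2q$, $N=1$, and takes at most $2q+1$ single photons.

*Cutoff on the total photon number.* Take $n=N+M-1$ forms such that any $M$ of them are linearly independent. The Vandermonde choice
$$
\ell_j(x)=n^{-1/2}\sum_{m=1}^Me^{2\pi ijm/n}\,x_m \tag{13}
$$
has this property. We follow the interpolation argument of Chung and Yao [15].

For each set $S$ of size $M-1$, let $p_S\neq0$ be a common zero of the forms $\ell_i$ with $i\in S$. No other form vanishes at $p_S$. Hence, for sets of this size, $\ell_{\bar S'}(p_S)\ne0$ if and only if $S'=S$. The $\binom{n}{M-1}$ products $\ell_{\bar S}$ are therefore linearly independent. Their number equals the dimension of the space of homogeneous polynomials of degree $N$, so they form a basis of it.

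For a degree $k<N$, the same argument applies to the first $k+M-1$ forms. Every state with at most $N$ photons thus has the form (12), and $N+M$ single photons suffice. In both constructions $R$ is at most the dimension of the space of targets.

*Gates.* Suppose that an unknown input occupies further modes, with at most one photon in each and with annihilation operators $a_j$. We can measure these modes together with the idlers. Equation (9) then supplies terms $b_0b_Sa_T$ with arbitrary coefficients, and each such term maps the input basis state with occupied set $T$ to $\ell_{\bar S}$. In particular, every gate on $q$ dual-rail qubits can be heralded with $2q+1$ ancillary single photons.

### B. Lower bounds

Consider any protocol that uses $s$ single photons, coherent states or ideal displacements, passive optics, photon counting, storage and feed-forward. We may assume that all modes other than the signal are counted, because refining an outcome that heralds a pure state leaves that state unchanged.

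Fix one successful record of outcomes. Along this record the protocol is a fixed circuit, and all detections can be postponed to the end. Let $w_j$ be the variables of the measured modes. The state before detection is proportional to
$$
e^{\alpha\cdot x+\beta\cdot w}\prod_{i=1}^s\Big(\ell_i(x)+\sum_jm_{ij}w_j+d_i\Big), \tag{14}
$$
for some linear forms $\ell_i$ and constants $\alpha,\beta,m_{ij},d_i$. The same expression holds if the photons are supplied by ideal photon additions, as in Ref. [10].

Detecting $k_j$ photons in mode $j$ amounts to taking $k_j$ derivatives with respect to $w_j$ at $w=0$. The result is a polynomial times $e^{\alpha\cdot x}$. Since the target is a polynomial, $\alpha=0$.

For a polynomial $g\equiv\sum_Sg_Sb_S$ in $b_1,\dots,b_s$, define
$$
\Phi(g)=g(\partial_y)\prod_{i=1}^s(\ell_i+y_i)\Big|_{y=0}=\sum_Sg_S\,\ell_{\bar S}. \tag{15}
$$
By the chain rule, a derivative with respect to $w_j$ contributes the factor $\beta_j+\sum_im_{ij}b_i$ to $g$. The shift by $d_i$ contributes $1+d_ib_i$. Hence
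$$
f=\Phi(g),\qquad g\propto\prod_j\Big(\beta_j+\sum_im_{ij}b_i\Big)^{k_j}\prod_{i=1}^s(1+d_ib_i). \tag{16}
$$
Collecting the factors with $\beta_j=0$, we can write
$$
g=h\,v, \tag{17}
$$
where $h$ is a product of homogeneous linear forms and $v(0)\neq0$.

Equation (16) is a representation of the form (12). The minimum number of single photons for **any given state** therefore obeys
$$
\sigma(f)\le s_{\min}(f)\le\sigma(f)+1. \tag{18}
$$
In particular $s\ge\deg f$, which is the familiar stellar-rank bound [16]. Almost every state with cutoff $N$ in each mode has degree $MN$. This completes the proof of result 1.

For the remaining bounds we use a standard fact. The image of a polynomial map on $\mathbb C^p$ lies in an algebraic variety of dimension at most $p$. It therefore has measure zero in any linear space of dimension greater than $p$, and so does a countable union of such images.

*Number of detected photons.* If $t$ photons are detected, the state (16) depends on at most $sM+s+t(s+1)+1$ parameters. Almost every state in a space of dimension $D$ thus requires
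$$
(s+1)(t+M+1)\ge D. \tag{19}
$$
Without coherent light we have $t\le s$, so that $s\ge\sqrt D-M-1$. No scheme based on single photons alone can therefore approach the counts of Sec. III A for large $N$ and $M$. For $s=n+1$, Eq. (19) also shows that, for large $D$, the number of detections in Eq. (10) is within a factor of order $n^2$ of the least possible.

*Dual-rail qubits.* In almost every $q$-qubit state, each qubit is entangled with the others. No nonzero directional derivative then annihilates $f$. Since $f$ is a polynomial in the $\ell_i$, these forms must span all $2q$ variables, and $s\ge2q$.

Suppose that $s=2q$. The forms are then independent, and $\Phi$ is injective modulo squares. Because $f$ is homogeneous of degree $q$, so is $g$ modulo squares. Hence $g$ equals its lowest-degree part $v(0)h$, and $h$ has $q$ factors. The state depends on $4q^2$ parameters in the $\ell_i$ and $2q^2$ in $h$. Since $6q^2<2^q$ for $q\ge9$, this proves result 3.

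### C. Necessity of $N+M$ photons

To complete result 2, put $n=N+M-1$ and $D=\binom{n}{M-1}$. Condition (1) is equivalent to
$$
D>nM(M+1). \tag{20}
$$
The ratio of the two sides of Eq. (1) increases with $N$ when $M\ge3$, and with $M$ when $N\ge4$. It exceeds one at $(N,M)=(7,7)$ and $(4,23)$, which gives the ranges quoted in Sec. I.

Let $f$ have degree $N$, with $N$-photon component $f_N\neq0$, and suppose that it is generated from at most $n$ single photons. We may take $s=n$, since spare photons can be sent straight to a counter. Let $k$ be the degree of $h$ in Eq. (17), and let $v_j$ be the part of $v$ of degree $j$. The map $\Phi$ sends degree $j$ to degree $n-j$. Hence $k\le M-1$ and
$$
f_N=\Phi(h\,v_{M-1-k}). \tag{21}
$$
Call a set $S$ *dependent* if the forms $\ell_i$ with $i\in S$ are linearly dependent. Let $\Delta$ be the number of dependent sets of size $M-1$. We show that in each of three cases $f_N$ is described by fewer than $D$ parameters.

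**(a) $\Delta>nM^2$.** Each dependent set of size $M-1$ lies in $N$ sets of size $M$, and each of these has $M$ subsets of size $M-1$. So there are at least $N\Delta/M$ dependent sets $T$ of size $M$.

For each such $T$, take a nontrivial relation $\sum_{i\in T}\eta_i\ell_i=0$ and multiply it by $\ell_{\bar T}$. This gives a linear relation among the products $\ell_{\bar S}$ with $S\subset T$ and $|S|=M-1$. Fix an ordering of all $D$ sets of size $M-1$. Each relation expresses its last product through earlier ones, and a given $S$ can be last for at most $N$ sets $T$.

At least $\Delta/M>nM$ products are therefore redundant. So $f_N$ is a combination of fewer than $D-nM$ products. Together with the $nM$ coefficients of the forms, this makes fewer than $D$ parameters.

**(b) $k=M-1$.** Here $f_N=v(0)\Phi(h)$. This depends on at most $nM+n(M-1)$ parameters, which is less than $D$ by Eq. (20).

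**(c) $\Delta\le nM^2$ and $k<M-1$.** The component of $f$ of degree $n-k>N$ must vanish, so
$$
\Phi(h)=\sum_{|S|=k}h_S\,\ell_{\bar S}=0. \tag{22}
$$
We first split this relation into pieces, by an argument known from the theory of hyperplane arrangements [17,18]. Let $[S]$ be the set of all $i$ such that $\ell_i$ lies in the span of the forms indexed by $S$.

Fix $X=[S_0]$ for some $S_0$ of size $k$. Choose a point $p$ at which the forms in $X$ vanish and the others do not. Evaluate Eq. (22) at $p+zx$. The term labelled by $S$ is divisible by $z^{|X\setminus S|}$, so only sets $S\subseteq X$ contribute to the coefficient of $z^{|X|-k}$. This gives
$$
\ell_{\bar X}(p)\sum_{S\subseteq X}h_S\,\ell_{X\setminus S}(x)=0 .
$$
Since $\ell_{\bar X}(p)\neq0$, we conclude that $\sum_{S\subseteq X}h_S\ell_{\bar S}=0$. Now $S\subseteq X$ is equivalent to $[S]\subseteq X$. Induction on the size of $X$ therefore yields
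$$
\sum_{S:\,[S]=X}h_S\,\ell_{\bar S}=0\qquad\text{for every }X. \tag{23}
$$

Next take any square-free monomial $b_T$ of $v_{M-1-k}$. We have
$$
\Phi(h\,b_T)=\sum_{S:\,S\cap T=\emptyset}h_S\,\ell_{\overline{S\cup T}}, \tag{24}
$$
and we group the terms by $X=[S]$.

- If $X\cap T=\emptyset$, the group is the sum (23) divided by $\ell_T$, and it vanishes. The division is allowed because any zero form belongs to $X$.
- If $X\cap T\ne\emptyset$, every set $S\cup T$ in the group is dependent.

By Eq. (21), $f_N$ is thus a combination of the $\Delta$ products that belong to dependent sets. It is described by at most $nM+nM^2<D$ parameters.

In each case there are only finitely many ways to select the products involved. The attainable components $f_N$ therefore form a set of measure zero, which proves result 2.

### D. State preparation with feedback

We now estimate the success probability of the scheme with the control photon. Let $f$ be normalized, and let $C=\max_S|c_S|$ in Eq. (12). For $\mu\le1/(n+1)$ we choose
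$$
\kappa=\frac{(n+1)!\,\mu^{n+1}}{C}\ge\frac1C\left[\frac{(n+1)\mu}{e}\right]^{n+1}. \tag{25}
$$
Equation (8) then gives $|\lambda_S|\le\mu$, so that $\|u_j\|^2\le(n+1)\mu^2$ for all $j$.

For the static scheme, take $\mu^{-1}=(n+1)\sqrt{2R}$. Then $\sum_j\|u_j\|^2\le\frac12$, and we may set $\epsilon=1$. The vectors $u_j$ belonging to any nonempty $S$ sum to zero, so Eq. (6) gives $\|\beta\|^2\le t+2\mu^2\le t+1$. The success probability is
$$
P=e^{-\|\beta\|^2}2^{-n}\kappa^2\ge\frac{e^{-t-1}}{C^2}\,(4e^2R)^{-(n+1)}. \tag{26}
$$

The factor $e^{-t}$ arises because all $t$ counters must register exactly one photon in the same run. It can be removed by waiting for the detections one at a time. As in adaptive optical receivers [19,20], we slice the light into weak portions and adjust the measurement between them.

Take $\mu^{-1}=5(n+1)^{3/2}R$, so that $\|u_j\|\le1/(5t)$. Split every idler mode equally into $K$ slices, which are delayed and measured in turn. To impose the factor $1+u_j\cdot b$, select from the current slice the mode with coefficients $u_j/\|u_j\|$. Mix it with a coherent state on a beam splitter with amplitudes $\rho=(5t)^{-1/2}$ and $\tau=\sqrt{1-\rho^2}$. The coherent amplitude is
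$$
\gamma_j=\frac{\rho}{\tau\sqrt K\,\|u_j\|}. \tag{27}
$$
The annihilation operator of the output port that transmits the laser then acts as
$$
\tau\gamma_j+\frac{\rho}{\sqrt K}\frac{u_j\cdot b}{\|u_j\|}=\tau\gamma_j\,(1+u_j\cdot b). \tag{28}
$$

All outputs of the slice are counted, and we proceed as follows.

- If they are all empty, we repeat the same setting on the next slice.
- If there is one photon in the port (28) and none elsewhere, we move to the next factor.
- Otherwise we abort.

After the last factor, the remaining slices are counted without laser light and must be empty. We also abort if the slices run out too early.

By the reasoning that led to Eq. (7), every successful record applies $\xi\,\langle0|g(b)$, with the same $g$ and a record-dependent scalar $\xi$. Every success therefore yields the exact target. Since $g(0)=1$, the number $|\xi|^2$ is the probability of that record when the idlers are in the vacuum. The total weight $W=\sum|\xi|^2$ is thus the success probability for vacuum idlers, which is a classical calculation.

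With vacuum idlers, a slice contains a Poisson number of laser photons with mean $\gamma_j^2$. The first nonempty slice for factor $j$ gives the desired outcome with probability $\tau^2\gamma_j^2/(e^{\gamma_j^2}-1)$. As $K\to\infty$ this tends to $1-1/(5t)$. The probability of a wrong outcome for some factor is therefore at most $\frac15+o(1)$.

The mean number of slices spent on factor $j$ is
$$
\frac1{1-e^{-\gamma_j^2}}\le1+\frac1{\gamma_j^2}\le1+\frac K{5t}. \tag{29}
$$
By Markov's inequality, the slices run out with probability at most $\frac15+t/K$. Hence $W\ge\frac12$ for sufficiently large finite $K$, and
$$
P=W\,2^{-n}\kappa^2\ge\frac1{C^2}\left[50e^2(n+1)R^2\right]^{-(n+1)}. \tag{30}
$$

For the states of Ref. [3] we have $n=MN$ and $R\le D=(N+1)^M$. The coefficient of a Fock state $|k_1,\dots,k_M\rangle$ in Eq. (12) is its amplitude times $\prod_m(N^{k_m}/k_m!)^{1/2}$, so $C^2\le e^{MN}$. Every such state is therefore generated from $MN+1$ single photons with probability
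$$
P\ge\left[50e^3(MN+1)D^2\right]^{-(MN+1)}. \tag{31}
$$
For fixed $N$ this is $e^{-O(\ln^2D)}$, whereas the static bound (26) is exponentially small in $D$.

## IV. CONCLUSIONS

The number of single photons needed to generate a multimode state of light is linear in the number of modes and photons once laser light is available. Equation (18) fixes it to within one photon for every state with a finite Fock expansion. For typical states in the ranges given in Sec. I, the exact minimum is $MN$ with a cutoff in each mode, $N+M$ with a cutoff on the total, and $2q+1$ for dual-rail qubits. The exponentially many parameters of the target are set entirely by the passive optics and the laser light in the detection stage.

These results concern ideal components and exact preparation, and they do not make large typical states practical. The number of detected photons remains exponentially large, as Eq. (19) shows it must. The success probability is small even with feedback, whereas gate-based methods [1] can bring it close to one by spending many more single photons. We have not shown that Eq. (31) is optimal, and the best success probability for a given number of single photons remains open.
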